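\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\SH}{\mathcal{SH}(\varphi_1,\psi_1;g)}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title[Sparse Approximation by Dualizable Shearlets]{A Short Proof of Sparse Approximation by Dualizable Shearlet Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dualizable shearlet frames of Kutyniok and Lim consist of compactly supported functions and have an explicit dual. The main theorem about them bounds the $N$-term approximation error of a cartoon-like function by $N^{-1+15\rho/2}\log N$, where $\rho>0$ is tied to the regularity of the generators. Its proof is long, and it relies on the earlier analysis of ordinary compactly supported shearlets.

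We give a short, self-contained proof. We factor the filters in the construction, so that the function is only tested against ordinary shearlets, and we replace the counting of coefficients near the edge by one arc length integral. The argument needs less regularity and yields the stronger bound $N^{-1}(\log N)^3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A frame used for image processing should have two properties. A typical image should have few significant coefficients, and it should be easy to recover the image from its coefficients. Dualizable shearlet frames were designed by Kutyniok and Lim \cite{KL16} to combine both properties with compact support. The second property follows quickly from the construction. The purpose of this paper is to show that the first one also has a short proof.

\subsection{Sparse Approximation of Anisotropic Features}

The usual model of an image with edges is a cartoon-like function, that is, a function which is $C^2$ on either side of a closed $C^2$ curve. Donoho \cite{Don01} showed that, under a polynomial restriction on the search depth, no system achieves a better power than $N^{-1}$ for the $L^2$-error of $N$-term approximation on this class. The rate $N^{-1}(\log N)^{3/2}$ was proved for curvelets by Cand\`es and Donoho \cite{CD04}, for band-limited shearlets by Guo and Labate \cite{GL07}, and for compactly supported shearlets by Kutyniok and Lim \cite{KL11}. For dualizable shearlets, the main theorem of \cite{KL16} (Theorem 4.3 there; we use the numbering of the arXiv version) states that
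\begin{equation}\label{eq:old}
\|f-f_N\|_2\lesssim N^{-1+\frac{15}{2}\rho}\log N\qquad\text{as }N\to\infty,
\end{equation}
where $\rho\in(0,\frac2{13})$ and the generators have more than $6/\rho$ vanishing moments.

\subsection{Difficulties in the Existing Proof}

A dualizable shearlet is a basis element convolved with a filter that is a sum over infinitely many scales. Its support can therefore be much larger than that of an ordinary shearlet of the same scale. It also carries an additional oversampling index.

In \cite{KL16} the filter is truncated, which enlarges the supports by a controlled power of the scale and leads to a loss in the exponent. The proofs of \cite[Propositions 2.1 and 2.2]{KL11} are then adapted to the truncated functions. Finally, the edge is cut into pieces by dyadic squares, the pieces are sorted by slope, a set of significant indices is constructed and counted, and the remaining indices are estimated in several groups. We know of no other proof. There are general principles for transferring sparsity between systems \cite{GK14,VP17}, but they need an approximation theorem such as that of \cite{CD04} as input.

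\subsection{Our Contribution}

We prove that the frame coefficients of a cartoon-like function lie in $\ell^q$ for every $q>2/3$, with a bound which implies
\[
\|f-f_N\|_2\lesssim N^{-1}(\log N)^3 .
\]
This holds for all systems considered in \cite{KL16}, and it gives \eqref{eq:old} for every $\rho>0$. No result on shearlets or curvelets is assumed. Two observations keep the proof short.
\begin{itemize}
\item In the Fourier domain each filter is a sum of terms $|\hat g(M^{-T}\xi)|^2$. We let one factor $\hat g$ act on $f$ and the other on the basis element. The basis and its oversampling index are then removed by a geometric series which does not involve $f$. Nothing is truncated.
\item If $\tau$ is the unit tangent of the edge, the single number $|M\tau|$ controls both the size of the nearby coefficients and their number per unit length. Their sum is thus bounded by an integral along the edge. We need no partition of the edge and no selection of significant indices.
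\end{itemize}

Several ingredients come from earlier work. The separation of the smooth part from the edge and the exponent $2/3$ go back to \cite{Don01,CD04}. Lemma \ref{lem:edge} is a coordinate-free form of the two estimates in \cite[Proposition 2.2]{KL11}, and the idea of comparing the edge with its tangent is taken from there. Our energy estimate for the smooth part follows \cite[Proposition 2.1]{KL11}. Passing from one system to another by an $\ell^q$ bound on a cross-Gramian is the method of \cite{GK14}. Sums of local norms over unit squares are Feichtinger's Wiener amalgam norms, which are used for exponents below one in \cite{Rau07,Voi16}.

We have not tried to minimize the power of the logarithm. We also do not address \cite[Corollary 4.4]{KL16}, which concerns a different system.

\subsection{Outline}

Section \ref{sec:construction} recalls the construction and Section \ref{sec:dual} the dual frame. The approximation result is stated in Section \ref{sec:sparse} as Theorem \ref{thm:main}. In Section \ref{sec:proof} we deduce it from two lemmata, which are proved in Section \ref{sec:lemmata}.

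\section{Construction of Dualizable Shearlet Frames}\label{sec:construction}

This section describes the systems of \cite{KL16} in a notation suited to our proof. We use $\hat f(\xi)=\int f(x)e^{-2\pi i\ip{x}{\xi}}dx$. Implicit constants may depend on the generators and, later, on the set $B$ and the chosen dual frame, but on nothing else.

\subsection{Basic Ingredients}

Let $\varphi_1,\psi_1\in L^2(\R)$ and $g\in L^2(\R^2)$ have compact support. With $\Omega=\{\xi:\frac12<|\xi_1|<1,\ |\xi_2|<|\xi_1|\}$, we assume that
\begin{equation}\label{eq:lower}
\inf_{|t|\le1/2}|\hat\varphi_1(t)|>0,\qquad \inf_{\xi\in\Omega}|\hat g(\xi)|>0,
\end{equation}
and that
\begin{equation}\label{eq:decay}
\begin{gathered}
|\hat\varphi_1(t)|\lesssim\frac{1}{(1+|t|)^9},\qquad
|\hat\psi_1(t)|\lesssim\frac{\min\{1,|t|^7\}}{(1+|t|)^9},\\
|\hat g(\xi)|\lesssim\frac{\min\{1,|\xi_1|^7\}}{(1+|\xi_1|)^9(1+|\xi_2|)^9}.
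\end{gathered}
\end{equation}
In \cite{KL16} these bounds are required with $\alpha\ge6/\rho+1>40$ and $\beta>\alpha+1$ in place of $7$ and $9$, together with bounds on derivatives. Hence all generators allowed there satisfy \eqref{eq:decay}.

As in \cite{KL16}, we also assume that
\[
\mathcal B_n=\{2^{n/2}\varphi_1(2^n\cdot-m):m\in\Z\}\cup\{2^{j/2}\psi_1(2^j\cdot-m):j\ge n,\ m\in\Z\}
\]
is an orthonormal basis of $L^2(\R)$ for $n=0$, and so by dilation for all $n$. The \emph{level} $\lev u$ of $u\in\mathcal B_n$ is $n$ for the first kind of element and $j$ for the second.

For $j\ge0$ let
\[
A_j=\begin{pmatrix}2^j&0\\0&2^{\lfloor j/2\rfloor}\end{pmatrix},\qquad
S_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad M_{j,s}=A_jS_s,
\]
and put $K_j=2^{\lceil j/2\rceil}$ and $\bS_j=\{k/K_j:k\in\Z,\ |k|\le K_j\}$. The sets $\bS_j$ increase with $j$. We denote their union by $\bS$, and the first $j$ with $s\in\bS_j$ by $j_0(s)$. For $s\in\bS_j$ and $M=M_{j,s}$ we have
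\begin{equation}\label{eq:M}
\|M\|\lesssim2^j,\qquad\|M^{-1}\|\lesssim2^{-j/2},\qquad\det M\asymp2^{3j/2}.
\end{equation}

\subsection{Definition}

For $s\in\bS$ let
\[
\Psi_s=\bigl\{(u\otimes v)\circ S_s:\ u\in\mathcal B_{j_0(s)},\ v\in\mathcal B_{\lfloor(\lev u)/2\rfloor}\bigr\}.
\]
This is an orthonormal basis of $L^2(\R^2)$, because $u$ runs through an orthonormal basis, $v$ does so for each $u$, and $\det S_s=1$. Its elements are exactly the functions $\varphi_{j_0,s,m,p}$ and $\psi_{j,s,m,p}$ of \cite[Definition 2.1]{KL16}. The index $p=0$ corresponds to $v$ built from $\varphi_1$, and $p\ge1$ to $v$ built from $\psi_1$ with $\lev v=\lfloor(\lev u)/2\rfloor+p-1$.

With $\varphi^0=\varphi_1\otimes\varphi_1$, the filters $G_s$ are given by
\begin{equation}\label{eq:filter}
\hat G_s(\xi)=\mathbf 1_{\{s=0\}}|\hat\varphi^0(\xi)|^2+\sum_{j\ge j_0(s)}|\hat g(M_{j,s}^{-T}\xi)|^2 .
\end{equation}
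We will see in the next section that these multipliers are bounded. Let $R$ be the rotation by $\pi/2$.

\begin{definition}[\cite{KL16}]
The \emph{dualizable shearlet system} $\SH=(\psi_\lambda)_{\lambda\in\Lambda}$ is the family
\[
\psi_\lambda=(G_s*e)\circ R^\ell,\qquad\lambda=(\ell,s,e),\quad\ell\in\{0,1\},\ s\in\bS,\ e\in\Psi_s .
\]
\end{definition}

\section{The Dual Frame}\label{sec:dual}

For completeness we include the proof of the frame property, following \cite{KL16}. It starts from a standard estimate (compare \cite{KKL12}), which we will need again. Let $\xi_1\ne0$, $t=2^{-j}\xi_1$ and $s=k/K_j$. Then
\begin{equation}\label{eq:freq}
M_{j,s}^{-T}\xi=t\,(1,\ K_j\xi_2/\xi_1-k).
\end{equation}
As $k$ varies, the second coordinate moves in steps of length $|t|$. So \eqref{eq:decay} gives
\begin{equation}\label{eq:shearsum}
\sum_{s\in\bS_j}|\hat g(M_{j,s}^{-T}\xi)|^2\lesssim\frac{\min\{1,|t|^{14}\}}{(1+|t|)^{18}}\Bigl(1+\frac1{|t|}\Bigr)\lesssim\min\{t^4,t^{-4}\}.
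\end{equation}

\begin{proposition}[\cite{KL16,KL18}]\label{prop:dual}
The function $W=\sum_{s\in\bS}\bigl(\hat G_s^2+(\hat G_s\circ R)^2\bigr)$ satisfies $W\asymp1$ almost everywhere. The system $\SH$ is a frame for $L^2(\R^2)$, and the functions with Fourier transforms $\hat\psi_\lambda/W$ form a dual frame.
\end{proposition}

\begin{proof}
Summing \eqref{eq:shearsum} over $j$ gives $\sum_s\hat G_s\lesssim1$, and hence $W\lesssim1$. On $[-\frac12,\frac12]^2$ we have $\hat G_0\gtrsim1$ by \eqref{eq:lower}. If $|\xi_2|\le|\xi_1|$ and $2^{j-1}<|\xi_1|<2^j$ with $j\ge0$, take for $k$ an integer nearest to $K_j\xi_2/\xi_1$. Then the point \eqref{eq:freq} lies in $\Omega$, so $\hat G_s(\xi)\gtrsim1$. For almost every other $\xi$ this argument applies to $R\xi$. Thus $W\gtrsim1$.

Parseval's identity in each $\Psi_s$ gives $\sum_\lambda|\ip{f}{\psi_\lambda}|^2=\int W|\hat f|^2$. So the system is a frame, its frame operator is the Fourier multiplier $W$, and the stated family is its canonical dual.
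\end{proof}

This is the dual used in the proof of \cite[Theorem 3.1]{KL16}. The formula displayed in that theorem has an extra factor $\hat G_s$, which is absent from its restatement in \cite{KL18}. Our result holds for every dual frame.

\section{Sparse Approximation Properties}\label{sec:sparse}

We use the same model class as \cite{KL16}.

\begin{definition}
The class $\mathcal E^2(\R^2)$ of \emph{cartoon-like functions} consists of all $f=f_0+f_1\chi_B$, where $f_0,f_1\in C^2(\R^2)$ are supported in $[0,1]^2$ and have $C^2$-norm at most one, and $B\subset[0,1]^2$ is a region bounded by a simple closed $C^2$ curve $\Gamma$.
\end{definition}

Let $(\tilde\psi_\lambda)_{\lambda\in\Lambda}$ be a dual frame of $\SH$, for example that of Proposition \ref{prop:dual}. Let $\Lambda_N\subset\Lambda$ index $N$ coefficients $\ip{f}{\psi_\lambda}$ of largest modulus, and set
\[
f_N=\sum_{\lambda\in\Lambda_N}\ip{f}{\psi_\lambda}\tilde\psi_\lambda .
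\]

\begin{theorem}\label{thm:main}
Let $\SH$ be a dualizable shearlet system as in Section \ref{sec:construction}, and let $f\in\mathcal E^2(\R^2)$. Then, uniformly in $q\in(\frac23,1]$,
\begin{equation}\label{eq:lq}
\sum_{\lambda\in\Lambda}|\ip{f}{\psi_\lambda}|^q\lesssim(3q-2)^{-2}.
\end{equation}
Consequently,
\[
\|f-f_N\|_2\lesssim N^{-1}(\log N)^3\qquad\text{for all }N\ge3 .
\]
In particular, \eqref{eq:old} holds for every $\rho>0$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first explain how the filters are factored. For $j\ge0$, $s\in\bS_j$, $M=M_{j,s}$ and $h\in L^2(\R^2)$, define functions of $y\in\R^2$ by
\[
T_{j,s}h(y)=(\det M)^{1/2}\int_{\R^2}h(x)\,\overline{g(Mx-y)}\,dx,\qquad T_*h(y)=\ip{h}{\varphi^0(\cdot-y)} .
\]
Thus $T_{j,s}h$ is the ordinary shearlet transform of $h$ with generator $g$ and a continuous translation parameter. Its Fourier transform is $(\det M)^{1/2}\,\hat h(M^T\cdot)\,\overline{\hat g}$, so
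\begin{equation}\label{eq:plancherel}
\ip{T_{j,s}h}{T_{j,s}e}=\int_{\R^2}\hat h(\xi)\,\overline{\hat e(\xi)}\,|\hat g(M^{-T}\xi)|^2\,d\xi\qquad\text{for }h,e\in L^2(\R^2).
\end{equation}
The same holds for $T_*$ with the weight $|\hat\varphi^0|^2$. By \eqref{eq:filter} and dominated convergence,
\begin{equation}\label{eq:factor}
\ip{f}{G_s*e}=\mathbf 1_{\{s=0\}}\ip{T_*f}{T_*e}+\sum_{j\ge j_0(s)}\ip{T_{j,s}f}{T_{j,s}e}.
\end{equation}

From now on $Q$ runs through the unit squares $m+[0,1]^2$, $m\in\Z^2$, and $\|\cdot\|_Q$ is the norm of $L^2(Q)$. The first lemma controls the factors in \eqref{eq:factor} which contain $e$. It is proved in Subsection \ref{subsec:basis}.

\begin{lemma}\label{lem:basis}
For all $q\in[\frac23,1]$, $j\ge0$, $s\in\bS_j$ and $Q$,
\[
\sum_{e\in\Psi_s}\|T_{j,s}e\|_Q^q\lesssim1\qquad\text{and}\qquad\sum_{e\in\Psi_0}\|T_*e\|_Q^q\lesssim1 .
\]
\end{lemma}

The second lemma, proved in Subsection \ref{subsec:edge}, controls the transform near the edge. Fix $r>0$ such that $g$ is supported in the disc $D=\{|x|\le r\}$, and let $\tau(z)$ be the unit tangent of $\Gamma$ at $z$.

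\begin{lemma}\label{lem:edge}
Let $j\ge0$, $s\in\bS_j$ and $M=M_{j,s}$. If $z\in\Gamma$ and $|y-Mz|\le r+3$, then
\[
|T_{j,s}(f_1\chi_B)(y)|\lesssim2^{3j/4}\,|M\tau(z)|^{-3}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\delta=3q-2\in(0,1]$. About the position of $B$ and of the supports of $f_0,f_1$ we will only use that they lie in $[-1,1]^2$. This condition is invariant under $R$, so it suffices to prove \eqref{eq:lq} for the indices with $\ell=0$.

\smallskip
\emph{Step 1: Removing the bases.}
Split the inner products in \eqref{eq:factor} into integrals over the squares $Q$ and apply the Cauchy--Schwarz inequality to each. Since $t\mapsto t^q$ is subadditive, summing over $s$ and $e$ and using Lemma \ref{lem:basis} gives
\begin{equation}\label{eq:reduction}
\sum_{s\in\bS}\sum_{e\in\Psi_s}|\ip{f}{G_s*e}|^q\lesssim\sum_Q\|T_*f\|_Q^q+\sum_{j\ge0}\sum_{s\in\bS_j}\sum_Q\|T_{j,s}f\|_Q^q .
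\end{equation}
The first sum on the right is $O(1)$, because $T_*f$ is bounded and supported in a fixed compact set.

Given $j$, $s$ and $M=M_{j,s}$, call $Q$ an \emph{edge square} if $\dist(Q,M\Gamma)\le r$. For any other $Q$ the convex set $Q+D$ misses $M\Gamma$, so it lies in $MB$ or in its complement. On such a square $T_{j,s}(f_1\chi_B)$ equals $T_{j,s}f_1$ or $0$. Hence
\begin{equation}\label{eq:split}
\sum_Q\|T_{j,s}f\|_Q^q\le\sum_{i=0}^1\sum_Q\|T_{j,s}f_i\|_Q^q+\sum_{Q\text{ edge}}\|T_{j,s}(f_1\chi_B)\|_Q^q .
\end{equation}

\smallskip
\emph{Step 2: The smooth part.}
Let $i\in\{0,1\}$. By \eqref{eq:plancherel} and \eqref{eq:shearsum},
\[
\sum_{s\in\bS_j}\sum_Q\|T_{j,s}f_i\|_Q^2\lesssim2^{-4j}\int_{\R^2}\xi_1^4\,|\hat f_i(\xi)|^2d\xi\lesssim2^{-4j}\|\partial_1^2f_i\|_2^2\lesssim2^{-4j}.
\]
There are $O(2^{j/2})$ shears, and $T_{j,s}f_i$ is supported in $M[-1,1]^2+D$, which meets $O(2^{3j/2})$ squares. So $O(2^{2j})$ terms are nonzero, and H\"older's inequality gives
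\begin{equation}\label{eq:smooth}
\sum_{s\in\bS_j}\sum_Q\|T_{j,s}f_i\|_Q^q\lesssim(2^{2j})^{1-q/2}(2^{-4j})^{q/2}=2^{-j\delta}.
\end{equation}

\smallskip
\emph{Step 3: The edge.}
For an edge square $Q$ let $\Gamma_Q=\{z\in\Gamma:\dist(Mz,Q)\le r+1\}$. The set $M\Gamma_Q$ contains an arc of length one or all of $M\Gamma$, and the length of $M\Gamma$ is $\gtrsim1$ by \eqref{eq:M}. With $\sigma$ denoting arc length on $\Gamma$, this says that
\[
\int_{\Gamma_Q}|M\tau|\,d\sigma\gtrsim1 .
\]
Lemma \ref{lem:edge} applies to all $y\in Q$ and $z\in\Gamma_Q$. Averaging its $q$-th power over $\Gamma_Q$ with the weight $|M\tau|$ gives
\[
\|T_{j,s}(f_1\chi_B)\|_Q^q\lesssim2^{3jq/4}\int_{\Gamma_Q}|M\tau|^{1-3q}\,d\sigma .
\]
For fixed $j$ and $s$, each $z\in\Gamma$ lies in $O(1)$ of the sets $\Gamma_Q$. Therefore
\begin{equation}\label{eq:integral}
\sum_{s\in\bS_j}\sum_{Q\text{ edge}}\|T_{j,s}(f_1\chi_B)\|_Q^q\lesssim2^{j(2+\delta)/4}\int_\Gamma\sum_{s\in\bS_j}|M_{j,s}\tau|^{-1-\delta}\,d\sigma .
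\end{equation}
For a unit vector $\tau$ and $s=k/K_j\in\bS_j$ we have
\[
|M_{j,s}\tau|=2^{\lfloor j/2\rfloor}\,|(K_j\tau_1+k\tau_2,\ \tau_2)|\gtrsim2^{j/2}(1+|k-k_0|)
\]
with a real number $k_0$ independent of $k$. Indeed, if $|\tau_2|\ge\frac12$ we take $k_0=-K_j\tau_1/\tau_2$. Otherwise $|K_j\tau_1+k\tau_2|\ge K_j/3$, and we take $k_0=0$. The integrand in \eqref{eq:integral} is thus $\lesssim\delta^{-1}2^{-j(1+\delta)/2}$, and so
\begin{equation}\label{eq:edge}
\sum_{s\in\bS_j}\sum_{Q\text{ edge}}\|T_{j,s}(f_1\chi_B)\|_Q^q\lesssim\delta^{-1}2^{-j\delta/4}.
\end{equation}
By \eqref{eq:split}, \eqref{eq:smooth} and \eqref{eq:edge}, the right side of \eqref{eq:reduction} is $\lesssim\delta^{-1}\sum_{j\ge0}2^{-j\delta/4}\lesssim\delta^{-2}$. This proves \eqref{eq:lq}.

\smallskip
\emph{Step 4: The approximation rate.}
We finish with Stechkin's classical argument. Let $c_1\ge c_2\ge\cdots$ be the moduli of the coefficients in decreasing order. Then $c_N\le N^{-1/q}\|c\|_q$, and the upper frame bound of the dual gives
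\[
\|f-f_N\|_2^2\lesssim\sum_{n>N}c_n^2\le c_N^{2-q}\|c\|_q^q\le N^{1-2/q}\|c\|_q^2 .
\]
Here $\|c\|_q\lesssim\delta^{-2/q}\le\delta^{-3}$ and $\frac1q=\frac3{2+\delta}\ge\frac32-\delta$. Hence
\[
\|f-f_N\|_2\lesssim\delta^{-3}N^{-1+\delta}\qquad\text{for all }\delta\in(0,1],
\]
and we choose $\delta=1/\log N$.
\end{proof}

\section{Proofs of the Lemmata}\label{sec:lemmata}

\subsection{Proof of Lemma \ref{lem:basis}}\label{subsec:basis}

For $e=(u\otimes v)\circ S_s\in\Psi_s$, define integers $a$, $b$ and $d\ge0$ by
\[
\lev u=j+a,\qquad\lev v=\lfloor j/2\rfloor+b=\lfloor(j+a)/2\rfloor+d .
\]
Then $|b-d|\le|a|$. A change of variables gives
\[
T_{j,s}e(y)=2^{(a+b)/2}\int_{\R^2}u_0(2^ax_1-m_1)\,v_0(2^bx_2-m_2)\,\overline{g(x-y)}\,dx
\]
with $m\in\Z^2$ and $u_0,v_0\in\{\varphi_1,\psi_1\}$. All three functions have compact support. So for given $a$ and $d$, the number of $e$ with $\|T_{j,s}e\|_Q\ne0$ is
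\[
\lesssim(1+2^a)(1+2^b)\lesssim2^{2|a|+d}.
\]

If $a>0$ then $u_0=\psi_1$, because $j\ge j_0(s)$. If $d>0$ then $v_0=\psi_1$. By \eqref{eq:decay}, both $\hat\varphi_1(t)$ and $\hat\psi_1(t)$ are $O(\min\{1,|t|^{-7}\})$, and $\hat\psi_1(t)$ is also $O(\min\{|t|^7,t^2\})$. In all cases, therefore,
\[
|\hat u_0(2^{-a}\xi_1)|\lesssim2^{-7|a|}|\xi_1|^{7\operatorname{sgn}a},\qquad
|\hat v_0(2^{-b}\xi_2)|\lesssim2^{2|a|-2d}(1+|\xi_2|)^2 .
\]
Since $2^{-(a+b)/2}\le2^{|a|}$, Plancherel's theorem gives
\begin{align*}
\|T_{j,s}e\|_\infty&\le2^{-(a+b)/2}\int_{\R^2}|\hat u_0(2^{-a}\xi_1)\,\hat v_0(2^{-b}\xi_2)\,\hat g(\xi)|\,d\xi\\
&\lesssim2^{-4|a|-2d}\int_{\R^2}|\xi_1|^{7\operatorname{sgn}a}(1+|\xi_2|)^2\,|\hat g(\xi)|\,d\xi .
\end{align*}
The last integral is finite by \eqref{eq:decay}. As $1-2q\le-\frac13$, we obtain
\[
\sum_{e\in\Psi_s}\|T_{j,s}e\|_Q^q\lesssim\sum_{a\in\Z}\sum_{d\ge0}2^{(2|a|+d)(1-2q)}\lesssim1 .
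\]
For $T_*$ we use the same computation with $j=s=0$ and $\varphi^0$ in place of $g$. Then only $a\ge0$ occurs, so the last integral is again finite. \qed

\subsection{Proof of Lemma \ref{lem:edge}}\label{subsec:edge}

Write $\tau=\tau(z)$ and $\kappa=|M\tau|$, so that $\kappa\lesssim2^j$. By \eqref{eq:M} we have to show that
\begin{equation}\label{eq:goal}
\Bigl|\int_Bf_1(x)\,\overline{g(Mx-y)}\,dx\Bigr|\lesssim\kappa^{-3}.
\end{equation}
Let $\nu$ be the inner unit normal at $z$, and let $H=\{x:\ip{x-z}{\nu}>0\}$ be the tangent half-plane.

\smallskip
\emph{Replacing $B$ by $H$.}
Uniformly in $z\in\Gamma$, we have
\begin{equation}\label{eq:taylor}
|\ip{x-z}{\nu}|\lesssim|x-z|^2\qquad\text{for all }x\in B\,\triangle\,H .
\end{equation}
Indeed, since $\Gamma$ is compact, there is a fixed radius such that, in the disc of this radius about $z$, the set $B$ is the region above a graph over the tangent line with uniformly bounded second derivative. Inside this disc \eqref{eq:taylor} is Taylor's theorem, and outside it is trivial.

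Suppose that $x=z+a\tau+b\nu\in B\,\triangle\,H$ and $Mx-y\in D$. Then $|M(x-z)|\le2r+3$, so $|x-z|\lesssim2^{-j/2}$ by \eqref{eq:M}. Now \eqref{eq:taylor} gives $|b|\lesssim2^{-j}\lesssim\kappa^{-1}$, and hence
\[
|a|\,\kappa\le|M(x-z)|+|b|\,\|M\|\lesssim1 .
\]
So $|x-z|\lesssim\kappa^{-1}$, and a second use of \eqref{eq:taylor} gives $|b|\lesssim\kappa^{-2}$. These points $x$ therefore lie in a rectangle of area $O(\kappa^{-3})$. As $f_1$ and $g$ are bounded, it suffices to prove \eqref{eq:goal} with $H$ in place of $B$.

\smallskip
\emph{The half-plane.}
By \eqref{eq:decay}, we have $g\in C^4$, and the smooth function $\hat g$ satisfies $\partial_1^n\hat g(0,\xi_2)=0$ for $0\le n\le3$. The latter means that $\int x_1^n\,g(x_1,x_2)\,dx_1=0$ for these $n$ and all $x_2$. Integrating $g$ four times in $x_1$, starting from $-\infty$, we thus obtain a function $\theta\in C^4$, supported in $D$, with $g=\partial_1^4\theta$.

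Consider the unit vectors $w=M\tau/\kappa$ and $w^\perp=(-w_2,w_1)$. We have $|w_2|\le2^{j/2}/\kappa$ and $\partial_1=w_1\partial_w-w_2\partial_{w^\perp}$. Each term in the binomial expansion of $\partial_1^4$ contains the factor $\partial_w^2$ or the factor $w_2^3$. Hence
\[
g=\partial_w^2\eta+w_2^3\,\zeta,
\]
where $\eta\in C^2$ and $\zeta$ are supported in $D$ and bounded uniformly in $w$.

The contribution of $w_2^3\zeta$ to the integral over $H$ is $\lesssim|w_2|^3/\det M\lesssim\kappa^{-3}$. For the other term, note that $(\partial_w^2\eta)(Mx-y)=\kappa^{-2}\partial_\tau^2[\eta(Mx-y)]$. Since $H$ is a union of lines parallel to $\tau$, we can integrate by parts twice along these lines without boundary terms. This gives
\begin{align*}
\Bigl|\int_Hf_1(x)\,\overline{(\partial_w^2\eta)(Mx-y)}\,dx\Bigr|
&=\kappa^{-2}\Bigl|\int_H\partial_\tau^2f_1(x)\,\overline{\eta(Mx-y)}\,dx\Bigr|\\
&\lesssim\frac{\kappa^{-2}}{\det M}\lesssim\kappa^{-3},
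\end{align*}
because $\kappa\lesssim2^j\le\det M$. This proves \eqref{eq:goal}. \qed

\end{document}
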